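\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,dsfont,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\UT}{U^{\mathcal T}_n}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tsub}{\mathrel{\tilde{\subset}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Eigenfracture evolutions in linearized elasticity]{Convergence of eigenfracture evolutions\\ in linearized elasticity in every dimension}
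\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{49J45, 74B05, 74G65, 74R10.}
\keywords{Variational fracture, eigenfracture, linearized elasticity, Korn inequality, quasi-static evolution, mesh bias.}

\begin{abstract}
We prove that quasi-static evolutions of the eigenfracture model converge to quasi-static Griffith crack evolutions in linearized elasticity, in every dimension and with no bound on the displacements. Duong and Friedrich \cite{DF} obtained this for scalar displacements. The main tool is a weighted Korn inequality for fields with large jump sets. We also examine the hypothesis that the mesh size $h$ is much smaller than the nonlocal length $\eps$. On quasi-uniform meshes it is necessary for recovering the prescribed toughness. Without it, scalar evolutions still converge to a Griffith evolution, whose toughness is determined by the discretization. A counterexample shows that this last statement is false in linearized elasticity.
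\end{abstract}

\maketitle

\section{Introduction}

In the theory of brittle fracture of {\sc Francfort and Marigo} \cite{FM}, a crack grows by minimizing at each instant the sum of the elastic energy and a multiple of the crack area. Existence of such evolutions was shown in \cite{DT} under a topological constraint, in \cite{FL} for scalar displacements and arbitrary cracks, and in \cite{DFT} for finite elasticity. In linearized elasticity the energy controls only the symmetric gradient $e(u)$. Here {\sc Friedrich and Solombrino} \cite{FS} proved existence in dimension $d=2$ by means of a piecewise Korn inequality \cite{Fr}. We know of no published proof for $d\ge3$.

This paper concerns the eigenfracture scheme of {\sc Schmidt, Fraternali, and Ortiz} \cite{SFO}, on which the eigenerosion method \cite{PO} is based. Its energy is
\begin{equation}\label{E1}
\int_\Omega Q\big(e(u)-\gamma\big)\dd x+\frac{\kappa}{2\eps}\big|U^{\T}_\eps(\{\gamma\ne0\})\big| ,
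\end{equation}
where $u$ is a finite element displacement on a mesh of size $h$, $\gamma$ is an eigenstrain, and $U^\T_\eps$ is a discrete $\eps$-neighborhood. For $\eps\to0$ and $h/\eps\to0$, it is shown in \cite{SFO} to approximate, in the sense of $\Gamma$-convergence, the Griffith energy
\begin{equation}\label{E2}
\int_\Omega Q(e(u))\dd x+\kappa\Hd(J_u).
\end{equation}

Much less is known about the convergence of evolutions. For the phase-field model it was proved by {\sc Giacomini} \cite{Gi} in the antiplane setting. {\sc Duong and Friedrich} \cite{DF} proved it for eigenfracture, again for scalar displacements and $h/\eps\to0$, and left the vectorial problem open. The results in linearized elasticity, for adaptive finite elements \cite{CFSe} and very recently for phase fields \cite{DF2}, are two-dimensional.

We now describe our results. The main one, Theorem \ref{th:main}, states that evolutions for \eqref{E1} converge to evolutions for \eqref{E2} \emph{in linearized elasticity and in every dimension $d\ge2$}. Strains, crack measures, and both parts of the energy converge at every time. The boundary data need only be of class $H^1$ in space, the antiplane model is a special case, and the existence of the limiting evolution is part of the conclusion. We then turn to the hypothesis $h/\eps\to0$. For scalar displacements and quasi-uniform meshes we remove it: for every ratio $h/\eps$ the limit is a Griffith evolution, with a toughness $\varphi(x,\nu)$ that does not depend on the loading (Theorem \ref{th:ratio}). For static problems and other schemes, mesh bias of this kind was studied in \cite{Ne,LN}. Finally, Theorem \ref{th:sharp} shows that $h/\eps\to0$ is necessary for obtaining the toughness $\kappa$, and that in linearized elasticity a fixed ratio $h/\eps$ may lead to a limit that is not a Griffith model for any toughness.

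The central difficulty is global stability of the limit. In the jump transfer of \cite{FL}, the coarea formula shows that a crack across which the displacement jumps can be completed at small cost to a separating surface. This argument needs the full gradient. We replace it by the following estimate (Theorem \ref{th:korn}). If the crack has bounded area, then outside a set of perimeter $O(\sigma)$,
\[
|\nabla u|\le\sigma^{-1}\big(b_1|u|+b_2\big),\qquad \|b_1\|_{L^1}\le C,\qquad\|b_2\|_{L^1}\le C\|e(u)\|_{L^2}.
\]
The coarea formula can therefore be applied to $\log|u|$. To prove the estimate, we start at a scale where the Korn inequality for small jump sets \cite{CCS} applies. We carry its rigid motion to larger scales along segments that miss the crack, and stop when too many segments are blocked. Crofton's formula bounds the total surface area of the stopping cubes. For small jump sets, the use of such segments goes back to \cite{CCF}.

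The remaining arguments adapt known ideas. The overall strategy is that of \cite{FL,DFT,DF}. We define the limit crack as the set along which separation is asymptotically free, a discrete version of the $\sigma$-convergence of {\sc Giacomini and Ponsiglione} \cite{GP}. Competitors are discretized by a variant of the rough approximation of {\sc Chambolle and Crismale} \cite{CC1}. A majority rule takes the place of the minimal separating surfaces of \cite{DF}.

Section \ref{sec:results} contains the model and the statements. Section \ref{sec:existence} constructs evolutions for fixed $\eps$, and Section \ref{sec:limit} passes to the limit. The stability theorem used there is proved in Section \ref{sec:stability}. Section \ref{sec:further} treats the further results. Appendix \ref{sec:app} lists the quoted theorems and proves a discretization lemma.

\section{The setting and main results}\label{sec:results}

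We write $|A|$ for Lebesgue measure, $U_r(A)$ for the closed $r$-neighborhood, $\varpi$ for the volume of the unit ball of $\R^{d-1}$, and $\tsub$ for inclusion up to $\Hd$-null sets. Rectifiable sets are understood to have finite $\Hd$-measure. A \emph{rigid motion} is an affine map with skew-symmetric gradient. See \cite{AFP} for $BV$ and \cite{DM} for $GSBD$. As usual, $GSBD^2$ consists of the $u\in GSBD$ with $e(u)\in L^2$ and $\Hd(J_u)<\infty$.

\subsection{The eigenfracture model}
Let $d\ge2$, and let $\Omega\subset\Omega'\subset\R^d$ be bounded Lipschitz domains such that $D:=\Omega'\setminus\overline\Omega$ is a nonempty Lipschitz set. Boundary values are prescribed on $D$, and $\partial_D\Omega:=\partial\Omega\cap\Omega'$. Note that
\begin{equation}\label{densD}
|D\cap B_r(y)|\ge cr^d\qquad\text{for }y\in\overline D,\ 0<r\le1 .
\end{equation}
Let $Q(F)=\C F:F$, with $\C$ symmetric, be a positive definite form on symmetric matrices, and let $\kappa>0$. Displacements take values in
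\[
Y=\R^d\quad\text{(linearized elasticity)}\qquad\text{or}\qquad Y=\R e_1\quad\text{(antiplane case)}.
\]
For scalar $v$ the map $\nabla v\mapsto e(ve_1)$ is linear and injective, so the second choice is the model of \cite{DF}.

For each $n$ we are given $\eps_n>0$, a normalizing length $\ell_n\to0$, and a locally finite conforming triangulation $\T_n$ of $\R^d$ by closed simplices. Let $h_n$ be the supremum of their diameters, $\varrho_n\ge0$ the infimum of their inradii, and $I_n$ the nodal interpolation. We assume that, for some constant $C_*$,
\begin{gather}
\|\nabla(f-I_nf)\|_{L^\infty(T)}\le C_*h_n\|\nabla^2f\|_{L^\infty(T)}\qquad\text{for }T\in\T_n,\ f\in C^2(T),\label{T1}\\
\eps_n+h_n\le C_*\ell_n,\qquad \ell_n\le C_*(\eps_n+\varrho_n).\label{T2}
\end{gather}
Estimate \eqref{T1} holds on shape-regular meshes and is also used in \cite[Section 5]{DF}. Condition \eqref{T2} holds for the standard choice $\ell_n=\eps_n$ whenever $h_n/\eps_n$ is bounded. The meshes are \emph{quasi-uniform} if $\varrho_n\ge ch_n$. In that case $\ell_n=\max\{\eps_n,h_n\}$ satisfies \eqref{T2} for arbitrary $\eps_n$.

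Let $V_n$ be the space of continuous $Y$-valued functions that are affine on each simplex. A simplex is \emph{breakable} if it meets $\Omega$ but not $D$, and a \emph{crack} is a union of breakable simplices. Let $\UT(\Gamma)$ be the union of the simplices meeting $U_{\eps_n}(\Gamma)$. Among eigenstrains supported in a crack $\Gamma$, the best choice in \eqref{E1} is $\gamma=e(u)\one_\Gamma$. We therefore eliminate $\gamma$ and set
\[
\E_n(u,\Gamma):=\int_{\Omega\setminus\Gamma}Q(e(u))\dd x+S_n(\Gamma),\qquad S_n(\Gamma):=\frac{\kappa}{2\ell_n}|\UT(\Gamma)| .
\]
We write $(u,\Gamma)\in AD_n(\bar g)$ if $u\in V_n$, $u=\bar g$ on $D$, and $\Gamma$ is a crack.

\subsection{Quasi-static evolution at fixed $\eps$}
Let $g_n\in W^{1,1}([0,1];V_n)$, with the norm of $H^1(\Omega')$ on $V_n$. The following is the notion of \cite[Theorem 2.1]{DF} in the present variables.

\begin{definition}\label{def:eigen}
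An \emph{eigenfracture evolution} is a map $t\mapsto(u_n(t),\Gamma_n(t))\in AD_n(g_n(t))$, with eigenstrain $\gamma_n(t):=e(u_n(t))\one_{\Gamma_n(t)}$ and elastic strain $e_n(t):=e(u_n(t))-\gamma_n(t)$, satisfying:
\begin{itemize}
\item[(a)] \emph{Initial condition:} $(u_n(0),\Gamma_n(0))$ minimizes $\E_n$ on $AD_n(g_n(0))$.
\item[(b)] \emph{Irreversibility:} $\Gamma_n(s)\subset\Gamma_n(t)$ for $s\le t$.
\item[(c)] \emph{Global stability:} $\E_n(u_n(t),\Gamma_n(t))\le\E_n(v,\Phi)$ whenever $(v,\Phi)\in AD_n(g_n(t))$ and $\Phi\supset\Gamma_n(t)$.
\item[(d)] \emph{Energy balance:} $e_n$ is measurable in time, and for all $t$
\[
\E_n(u_n(t),\Gamma_n(t))=\E_n(u_n(0),\Gamma_n(0))+2\int_0^t\!\int_\Omega\C e_n(s):e(\dot g_n(s))\dd x\dd s .
\]
\end{itemize}
\end{definition}

\begin{theorem}[Existence of eigenfracture evolutions]\label{th:exist}
For every $n$ and every $g_n$ there is an eigenfracture evolution.
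\end{theorem}

\subsection{Passage to a Griffith evolution in linearized elasticity}
A \emph{toughness} is a Borel function $\varphi$ on $\Omega'\times\Sph$ that is even in the second variable and lies between two positive constants. For rectifiable $\Gamma\subset\Omega\cup\partial_D\Omega$ with normal $\nu_\Gamma$, let
\[
\E(u,\Gamma):=\int_\Omega Q(e(u))\dd x+S(\Gamma),\qquad S(\Gamma):=\int_\Gamma\varphi(x,\nu_\Gamma)\dd\Hd .
\]
Let $AD(\bar g,\Gamma)$ be the set of $u\in GSBD^2(\Omega';Y)$ with $u=\bar g$ on $D$ and $J_u\tsub\Gamma$.

\begin{definition}\label{def:griffith}
A \emph{quasi-static crack evolution} with toughness $\varphi$ and datum $g\in W^{1,1}([0,1];H^1(\Omega';Y))$ is a map $t\mapsto(u(t),\Gamma(t))$, with $\Gamma(t)\subset\Omega\cup\partial_D\Omega$ rectifiable and $u(t)\in AD(g(t),\Gamma(t))$, satisfying:
\begin{itemize}
\item[(a)] \emph{Initial condition:} $u(0)$ minimizes $\E(v,J_v)$ among $v\in GSBD^2(\Omega';Y)$ with $v=g(0)$ on $D$, and $\Gamma(0)\tsub J_{u(0)}$.
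\item[(b)] \emph{Irreversibility:} $\Gamma(s)\tsub\Gamma(t)$ for $s\le t$.
\item[(c)] \emph{Global stability:} $\E(u(t),\Gamma(t))\le\E(v,\Phi)$ whenever $\Gamma(t)\tsub\Phi$ and $v\in AD(g(t),\Phi)$.
\item[(d)] \emph{Energy balance:} $\E(u(t),\Gamma(t))=\E(u(0),\Gamma(0))+2\int_0^t\!\int_\Omega\C e(u(s)):e(\dot g(s))\dd x\dd s$ for all $t$.
\end{itemize}
\end{definition}

The energy does not determine the displacement on pieces detached from $D$. As in \cite{FSS,DF}, let $B(t)\subset\Omega$ be the maximal set of finite perimeter with $\partial^*B(t)\cap\Omega'\tsub\Gamma(t)$, and put $G(t):=\Omega'\setminus B(t)$.

\begin{theorem}[Approximation of quasi-static crack growth]\label{th:main}
Let $d\ge2$, let $Y=\R^d$ or $Y=\R e_1$, and suppose that $\ell_n=\eps_n$ and $h_n/\eps_n\to0$. Let $g_n\to g$ in $W^{1,1}([0,1];H^1(\Omega';Y))$, and let $(u_n,\Gamma_n)$ be any eigenfracture evolutions with data $g_n$. Then there are a subsequence and a quasi-static crack evolution $(u,\Gamma)$ with toughness $\varphi\equiv\kappa$ and datum $g$ such that, for every $t\in[0,1]$:
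\begin{itemize}
\item[(i)] \emph{Displacements:} $u_n(t)\to u(t)$ in measure on $G(t)$.
\item[(ii)] \emph{Total energy:} $\E_n(u_n(t),\Gamma_n(t))\to\E(u(t),\Gamma(t))$.
\item[(iii)] \emph{Bulk and surface parts:} $e(u_n(t))-\gamma_n(t)\to e(u(t))$ strongly in $L^2(\Omega)$, and $S_n(\Gamma_n(t))\to S(\Gamma(t))$.
\item[(iv)] \emph{Cracks:} $\frac{\kappa}{2\ell_n}\one_{\UT(\Gamma_n(t))}\rightharpoonup^*\varphi(x,\nu_{\Gamma(t)})\Hd|_{\Gamma(t)}$ as measures on $\R^d$.
\end{itemize}
\end{theorem}

The setting of \cite[Theorem 2.3]{DF} is $Y=\R e_1$, $g\in W^{1,1}([0,1];W^{2,\infty})$, and $g_n=I_ng$. If the displacements are uniformly bounded, as they are taken to be there, then the limit we construct belongs to $SBV^2$ and (i) holds in $L^1$.

\subsection{Further results}

\subsection*{Arbitrary mesh ratio}
In the scalar case no relation between $h_n$ and $\eps_n$ is needed.

\begin{theorem}[Mesh-induced toughness]\label{th:ratio}
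Let $Y=\R e_1$ and let the meshes be quasi-uniform. There are a subsequence and a toughness $\varphi$, both independent of $Q$ and of the boundary data, such that along this subsequence
\begin{equation}\label{bounds}
\kappa\limsup_n\frac{\eps_n+\varrho_n}{\ell_n}\le\varphi\le\kappa\liminf_n\frac{\eps_n+2h_n}{\ell_n}
\end{equation}
and the following holds. For all $g_n\to g$ and $(u_n,\Gamma_n)$ as in Theorem \ref{th:main}, a further subsequence converges in the sense of {\rm(i)--(iv)} to a quasi-static crack evolution with toughness $\varphi$.
\end{theorem}

\begin{theorem}[Sharpness]\label{th:sharp}
Let $\Omega=(0,1)^d$, $\Omega'=(0,1)^{d-1}\times(-1,2)$, and $\ell_n=\eps_n$.
\begin{itemize}
\item[(i)] For either $Y$ and any quasi-uniform meshes with $\liminf_nh_n/\eps_n>0$, the conclusion of Theorem \ref{th:main} fails for some smooth datum.
\item[(ii)] Let $d=2$ and $Y=\R^2$. There are a periodic triangulation $\T$ and $\eps_0>0$ such that, for $\T_n=\frac1n\T$ and $\eps_n=\eps_0/n$, the convergence statement of Theorem \ref{th:ratio} fails for every subsequence and every toughness $\varphi$.
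\end{itemize}
\end{theorem}

On the mesh in (ii), sliding is cheaper than opening. The ratio $h_n/\eps_n$ in this example is a large constant. We do not decide whether Theorem \ref{th:ratio} holds in linearized elasticity when the ratio is small but does not tend to zero.

\subsection*{Simultaneous limit}
Given a partition $0=t_0<\dots<t_k=1$, the \emph{incremental scheme} chooses, with $\Gamma^{-1}:=\emptyset$,
\begin{equation}\label{incr}
(u^i,\Gamma^i)\in\operatorname{argmin}\big\{\E_n(v,\Phi)\colon(v,\Phi)\in AD_n(g_n(t_i)),\ \Phi\supset\Gamma^{i-1}\big\}.
\end{equation}
Its interpolation takes the value $(u^i,\Gamma^i)$ at time $t$, where $t_i=:\tau(t)$ is the last partition point not exceeding $t$.

\begin{theorem}[Simultaneous limit]\label{th:simul}
Theorems \ref{th:main} and \ref{th:ratio} remain true if $(u_n,\Gamma_n)$ are the interpolated solutions of \eqref{incr} on any partitions whose fineness tends to zero as $n\to\infty$.
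\end{theorem}

\section{Existence of eigenfracture evolutions}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{th:exist}]
There are finitely many cracks. For a given crack $\Gamma$, minimizing $\E_n(\cdot,\Gamma)$ with datum $\bar g$ is a finite-dimensional least squares problem. Its optimal elastic strain $P_\Gamma\bar g$ is an orthogonal projection of $e(\bar g)$ for the scalar product induced by $Q$. Thus \eqref{incr} is solvable, and
\[
F(t,\Gamma):=\int_\Omega Q(P_\Gamma g_n(t))\dd x+S_n(\Gamma)
\]
is absolutely continuous in $t$, with $\partial_tF=2\int_\Omega\C P_\Gamma g_n:e(\dot g_n)\dd x$. Let $\Gamma^{(k)}(t)$ be the interpolated cracks of \eqref{incr} for a sequence of partitions of vanishing fineness. Since $F(t_{i+1},\Gamma^{i+1})\le F(t_{i+1},\Gamma^i)$,
\[
F(\tau_k(t),\Gamma^{(k)}(t))\le F(0,\Gamma^{(k)}(0))+\int_0^{\tau_k(t)}\partial_tF(s,\Gamma^{(k)}(s))\dd s .
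\]
By Helly's theorem, along a subsequence $\Gamma^{(k)}(t)$ is eventually equal to some $\Gamma_n(t)$ for every $t$. Let $u_n(t)$ be an optimal displacement for $\Gamma_n(t)$. Then (b) is clear, (a) and (c) follow from the continuity of $F$, and dominated convergence gives ``$\le$'' in (d).

The map $\Gamma_n$ is constant between finitely many times. At such a time $t$ we have $\Gamma_n(t-)\subset\Gamma_n(t)\subset\Gamma_n(t+)$, and $\Gamma_n(t-)$ is stable at $t$ by continuity. Hence $F(t,\Gamma_n(t-))\le F(t,\Gamma_n(t))\le F(t,\Gamma_n(t+))$, which gives ``$\ge$'' in (d).
\end{proof}

\section{Passage to quasi-static crack growth}\label{sec:limit}

In this section and the next we assume one of the following two conditions:
\begin{itemize}
\item[(A)] $h_n/\eps_n\to0$;
\item[(B)] $Y=\R e_1$, the meshes are quasi-uniform, and $\eps_n\le Ch_n$.
\end{itemize}
By \eqref{T2}, $\ell_n$ is comparable to $\eps_n$ in case (A) and to $h_n$ in case (B). We first define the limit of a sequence of cracks. We then state the stability theorem and deduce the convergence of evolutions.

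\subsection*{The cost of separation}
A \emph{cell} is a quadruple $Z=(z,r,\nu,\eta)$ with rational $z$, $r>0$, and $\eta\in(0,\frac12)$, with $\nu$ in a fixed countable dense symmetric subset of $\Sph$, and with $\overline B_r(z)\subset\Omega'$. A \emph{cut} of $Z$ is a continuous scalar function $\chi$, affine on each simplex and with nodal values in $\{0,1\}$, such that
\begin{itemize}
\item at nodes $p\in B_r(z)$, $\chi(p)=1$ if $(p-z)\cdot\nu>\eta r$, and $\chi(p)=0$ if $(p-z)\cdot\nu<-\eta r$;
\item $\chi$ is constant on the union of the simplices meeting $D\cap B_r(z)$.
\end{itemize}
The simplices $T\subset B_r(z)$ on which $\chi$ is not constant form a crack $\Sigma(\chi)$. For a crack $\Gamma$ put
\[
m_n(Z,\Gamma):=\inf_\chi\frac{S_n(\Gamma\cup\Sigma(\chi))-S_n(\Gamma)}{\varpi r^{d-1}}
=\inf_\chi\frac{\kappa\,|\UT(\Sigma(\chi))\setminus\UT(\Gamma)|}{2\ell_n\varpi r^{d-1}}\in[0,\infty].
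\]
This quantity is nonincreasing in $\Gamma$. We call a sequence of cracks $(\Gamma_n)$ \emph{regular} if $S_n(\Gamma_n)$ is bounded and $m(Z):=\lim_nm_n(Z,\Gamma_n)$ exists for every cell. Let $\mathcal Z_\theta(x,\nu)$ be the set of cells $(z,r,\nu',\eta)$ with $r<\theta$, $\eta<\theta$, $|\nu'-\nu|<\theta$, and $|z-x|<\theta r$. The \emph{residual toughness} of a regular sequence is
\begin{equation}\label{cell}
\varphi_*(x,\nu):=\lim_{\theta\searrow0}\ \inf\{m(Z)\colon Z\in\mathcal Z_\theta(x,\nu)\}.
\end{equation}
It is even in $\nu$, and it is Borel as an increasing limit of upper semicontinuous functions.

There are countably many cells. We pass once and for all to a subsequence along which the sequence of empty cracks is regular, and we denote its residual toughness by $\varphi$. This choice involves neither $Q$ nor the boundary data. Clearly $\varphi_*\le\varphi$.

\begin{lemma}[Bounds on the toughness]\label{lem:bounds}
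The lower bound in \eqref{bounds} holds everywhere. The upper bound holds at $(x,\nu_R(x))$ for $\Hd$-a.e.\ $x$ in any rectifiable $R\subset\Omega\cup\partial_D\Omega$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cut of $(z,r,\nu,\eta)$. Consider a segment of length $4\eta r$ parallel to $\nu$, centered at a point of the equatorial disc of radius $(1-2\eta)r$. For large $n$, the simplices meeting it lie in $B_r(z)$, and $\chi$ takes the values $0$ and $1$ at its ends. Since $2\varrho_n|\nabla\chi|\le1$, the segment meets $\Sigma(\chi)$ in a nonempty compact set of length at least $2\varrho_n$. Its line therefore meets $U_{\eps_n}(\Sigma(\chi))$ in length at least $2(\eps_n+\varrho_n)$. By Fubini's theorem, $m_n(Z,\emptyset)\ge\kappa(1-2\eta)^{d-1}(\eps_n+\varrho_n)/\ell_n$.

For the upper bound, set $\chi(p)=1$ exactly when $(p-z)\cdot\nu>\eta r/2$. Then $|\UT(\Sigma(\chi))|\le2(\eps_n+2h_n)\varpi(r+\eps_n+2h_n)^{d-1}$. For large $n$ this is a cut if $D\cap B_r(z)\subset\{(y-z)\cdot\nu<\eta r/4\}$. Such cells exist in every $\mathcal Z_\theta(x,\nu)$ if $x\in\Omega$, or if $\partial\Omega$ is differentiable at $x\in\partial_D\Omega$ with inner normal $\nu$. This covers almost every point of $R$.
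\end{proof}

Truncating $\varphi$ at the upper bound changes no surface integral and makes it a toughness. Under the assumptions of Theorem \ref{th:main} we obtain $\varphi\equiv\kappa$. For a sequence of cracks we write $\mu_n:=\frac{\kappa}{2\ell_n}\one_{\UT(\Gamma_n)}\dd x$.

\begin{lemma}[The limit crack]\label{lem:crack}
Let $(\Gamma_n)$ be regular. Call a rectifiable set $R\subset\Omega\cup\partial_D\Omega$ \emph{free} if $\varphi_*(x,\nu_R)=0$ $\Hd$-a.e.\ on $R$. There is a free set $\Gamma$ such that $R\tsub\Gamma$ for all free $R$. Every weak$^*$ limit point $\mu$ of $(\mu_n)$ satisfies $\mu\ge\varphi(x,\nu_\Gamma)\Hd|_\Gamma$. In particular, $S(\Gamma)\le\liminf_nS_n(\Gamma_n)$.
\end{lemma}

\begin{proof}
Since $\UT(\Sigma(\chi))\subset B_{r+C\ell_n}(z)$, every $Z\in\mathcal Z_\theta(x,\nu)$ satisfies
\[
\lim_nm_n(Z,\emptyset)\le m(Z)+\frac{\mu(\overline B_{(1+\theta)r}(x))}{\varpi r^{d-1}} .
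\]
Hence $\varphi(x,\nu)\le\varphi_*(x,\nu)+\limsup_{r\to0}\mu(\overline B_r(x))/(\varpi r^{d-1})$. By differentiation of measures, $\mu\ge\varphi(x,\nu_R)\Hd|_R$ for every free $R$. As $\varphi\ge c>0$, the free sets have uniformly bounded measure, and so they are closed under countable unions. Take one of maximal measure.
\end{proof}

\subsection*{Compactness and stability}
By \eqref{T2}, each $\UT(T)$ contains a ball of radius $\ell_n/C_*$ and has diameter at most $C\ell_n$. This has two consequences. First,
\begin{equation}\label{cover}
\text{the simplices meeting a set of diameter at most $C\ell_n$ have total cost $S_n\le C'\ell_n^{d-1}$.}
\end{equation}
Second, let $\vartheta\in(0,1]$, and let $N_n$ be the union of the closed cubes of the grid $\vartheta\ell_n\Z^d$ that meet $\Gamma_n$. Counting cubes, we find for every open set $O$
\begin{equation}\label{cubes}
|N_n|\le C\ell_nS_n(\Gamma_n),\qquad\Hd(\partial N_n\cap O)\le C\vartheta^{-1}\mu_n\big(U_{C\ell_n}(O)\big).
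\end{equation}

Now let $(\Gamma_n)$ be regular, and let $w_n\in V_n$ satisfy
\begin{equation}\label{wbound}
w_n=0\text{ on }D,\qquad\sup_n\int_{\Omega\setminus\Gamma_n}|e(w_n)|^2\dd x<\infty .
\end{equation}
By \eqref{cubes} with $\vartheta=1$, Theorem \ref{th:CC} applies to $w_n\one_{\Omega'\setminus N_n}$, and $|N_n|\to0$. We obtain a set $A\subset\Omega$ of finite perimeter and $w\in GSBD^2(\Omega';Y)$ with $w=0$ on $A\cup D$ such that, along a subsequence,
\begin{equation}\label{wconv}
w_n\to w\text{ a.e.\ in }\Omega'\setminus A,\quad|w_n|\to\infty\text{ a.e.\ in }A,\quad e(w_n)\one_{\Omega\setminus\Gamma_n}\rightharpoonup e(w)\text{ in }L^2(\Omega\setminus A).
\end{equation}

\begin{theorem}[Stability result]\label{th:stab}
Let $(\Gamma_n)$ be regular, with residual toughness $\varphi_*$.
\begin{itemize}
\item[(i)] If \eqref{wbound} and \eqref{wconv} hold along a subsequence, then $J_w\cup(\partial^*A\cap\Omega')$ is free.
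\item[(ii)] For every $v\in GSBD^2(\Omega';Y)$ with $v=0$ on $D$ there are $(v_n,\Phi_n)\in AD_n(0)$ with $\Phi_n\supset\Gamma_n$,
\[
e(v_n)\one_{\Omega\setminus\Phi_n}\to e(v)\text{ in }L^2(\Omega),\qquad\limsup_n\big(S_n(\Phi_n)-S_n(\Gamma_n)\big)\le\int_{J_v}\varphi_*(x,\nu_v)\dd\Hd .
\]
\end{itemize}
\end{theorem}

We postpone the proof to Section \ref{sec:stability}. The next statement covers time-continuous and time-discrete evolutions together.

\begin{proposition}[Convergence of evolutions]\label{prop:conv}
Let $g_n\to g$ in $W^{1,1}([0,1];H^1(\Omega';Y))$, and let $\tau_n\colon[0,1]\to[0,1]$ satisfy $\tau_n(0)=0$ and $\tau_n(t)\to t$. Suppose that $(u_n,\Gamma_n)$ satisfies {\rm(a)--(c)} of Definition \ref{def:eigen} for the data $g_n(\tau_n(t))$, that $e_n$ is measurable in time, and that for each $t$
\begin{equation}\label{ineq}
\E_n(u_n(t),\Gamma_n(t))\le\E_n(u_n(0),\Gamma_n(0))+2\int_0^{\tau_n(t)}\!\!\int_\Omega\C e_n:e(\dot g_n)\dd x\dd s+o(1).
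\end{equation}
Then a subsequence converges, in the sense of Theorem \ref{th:main}{\rm(i)--(iv)}, to a quasi-static crack evolution with toughness $\varphi$ and datum $g$.
\end{proposition}

\begin{proof}
\emph{Step 1: The cracks.} Put $\hat g_n(t):=g_n(\tau_n(t))$, which tends to $g(t)$ in $H^1$. Testing stability with $(\hat g_n(t),\Gamma_n(t))$ bounds $\|e_n(t)\|_{L^2}$ uniformly, and then \eqref{ineq} bounds $S_n(\Gamma_n(t))$. For each cell, $t\mapsto m_n(Z,\Gamma_n(t))$ is nonincreasing. Helly's theorem and a diagonal argument give one subsequence along which $(\Gamma_n(t))$ is regular for every $t$. Let $\varphi_t$ be its residual toughness and $\Gamma(t)$ its limit crack. Since $\varphi_t\le\varphi_s$ for $s\le t$, we have $\Gamma(s)\tsub\Gamma(t)$.

\emph{Step 2: Stability and strains.} Fix $t$ and an arbitrary subsequence. Pass to a further subsequence such that $w_n:=u_n(t)-\hat g_n(t)$ satisfies \eqref{wconv}, and put $u:=(w+g(t))\one_{\Omega'\setminus A}$. By Theorem \ref{th:stab}(i),
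\begin{equation}\label{adm}
u\in AD(g(t),\Gamma(t)),\qquad\partial^*A\cap\Omega'\tsub\Gamma(t).
\end{equation}
Let $v\in GSBD^2(\Omega';Y)$ with $v=g(t)$ on $D$. Apply Theorem \ref{th:stab}(ii) to $v-g(t)$ and test stability with $(v_n+\hat g_n(t),\Phi_n)$. We have $|\Phi_n|\le C\ell_n$, $e_n(t)\rightharpoonup e(u)$ in $L^2(\Omega\setminus A)$, and $e(u)=0$ on $A$. As $\Gamma(t)$ is free and $\varphi_t\le\varphi$, it follows that
\begin{equation}\label{stab}
\int_\Omega Q(e(u))\le\liminf_n\int_\Omega Q(e_n(t))\le\limsup_n\int_\Omega Q(e_n(t))\le\int_\Omega Q(e(v))+S(J_v\setminus\Gamma(t)).
\end{equation}
So $(u,\Gamma(t))$ is globally stable. The choice $v=u$ gives $e_n(t)\to e(u)$ strongly in $L^2(\Omega)$. Moreover, $u$ minimizes the elastic energy on the affine space $AD(g(t),\Gamma(t))$, so by strict convexity $e(u)$ does not depend on the subsequence. Let $u(t)$ be one such limit $u$. Then $e_n(t)\to e(u(t))$ along the whole sequence of Step 1, and $t\mapsto e(u(t))$ is bounded and measurable.

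\emph{Step 3: Displacements.} Let $(u,A)$ be any limit as in Step 2, and let $P:=\{u\ne u(t)\}$. The functions $k(u-u(t))$, $k\in\mathbb N$, have zero strain and jump only on $\Gamma(t)$. By Theorem \ref{th:CC}, $P$ has finite perimeter and $\Hd(\partial^*P\cap O)\le\Hd(\Gamma(t)\cap O)$ for all balls $O\subset\Omega'$. Hence $\partial^*P\cap\Omega'\tsub\Gamma(t)$. Together with \eqref{adm}, this gives $A\cup P\subset B(t)$ up to a null set. Every subsequence of $u_n(t)$ therefore has a further subsequence converging to $u(t)$ a.e.\ on $G(t)$. This is (i).

\emph{Step 4: Energies.} Abbreviate the total energies by $\E_n(t)$ and $\E(t)$. Step 2 and Lemma \ref{lem:crack} give $\E(t)\le\liminf_n\E_n(t)$. Minimality at $t=0$ and Theorem \ref{th:stab}(ii) for the empty cracks give $\limsup_n\E_n(0)\le\E(v,J_v)$ for all $v$ with $v=g(0)$ on $D$. Using this also with $v=u(0)$, we obtain the initial condition and $\E_n(0)\to\E(0)$. By \eqref{ineq} and dominated convergence,
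\begin{equation}\label{upper}
\E(t)\le\liminf_n\E_n(t)\le\limsup_n\E_n(t)\le\E(0)+2\int_0^t\!\int_\Omega\C e(u):e(\dot g)\dd x\dd s .
\end{equation}
For $s<s'$, stability at $s$ tested with $(u(s')-g(s')+g(s),\Gamma(s'))$ yields
\[
\E(s')-\E(s)\ge2\int_s^{s'}\!\!\int_\Omega\C e(u(s')):e(\dot g(r))\dd x\dd r-C\Big(\int_s^{s'}\|e(\dot g(r))\|_{L^2}\dd r\Big)^2 .
\]
By \cite[Lemma 4.12]{DFT} there are partitions of $[0,t]$ of vanishing fineness for which the right-endpoint step interpolations of $e(u)$ converge in $L^1(0,t;L^2)$. These interpolations are uniformly bounded in $L^2$. Summing over the partitions shows that $\E(t)$ is at least the right-hand side of \eqref{upper}. This proves the energy balance and (ii), and then (iii) follows from Step 2. Finally, by Lemma \ref{lem:crack} and (iii), each limit point of the measures in (iv) dominates $\varphi\Hd|_{\Gamma(t)}$ and has the same mass. This proves (iv).
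\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Condition (A) holds, and $\varphi\equiv\kappa$ by Lemma \ref{lem:bounds}. Apply Proposition \ref{prop:conv} with $\tau_n(t)=t$.
\end{proof}

\section{The stability result}\label{sec:stability}

We prove Theorem \ref{th:stab}. Part (i) rests on the following inequality, in which the crack is not assumed to be small.

\subsection*{A weighted Korn inequality}
Let $q_0:=[0,1)^d$. For $M\ge1$ and $\bar e>0$ we consider compact sets $K\subset\R^d$ and functions $u\in W^{1,\infty}(\R^d\setminus K;\R^d)$ with bounded support such that
\begin{equation}\label{class}
1+\Hd(K)\le M,\qquad\|e(u)\|_{L^2(\R^d)}\le\bar e .
\end{equation}
Such $u$ belong to $SBV$, and $J_u\subset K$.

\begin{theorem}[Weighted Korn inequality]\label{th:korn}
Assume \eqref{class} and let $\sigma\in(0,1)$. There are a set $\omega\subset q_0$ and functions $b_1,b_2\ge0$ such that
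\[
|\nabla u|\le\sigma^{-1}\big(b_1|u|+b_2\big)\qquad\text{a.e.\ in }q_0\setminus\omega
\]
and, with $C=C(d)$,
\[
|\omega|+\Hd(\partial^*\omega)\le C\sigma M,\qquad\int_{q_0}b_1\dd x\le CM,\qquad\int_{q_0}b_2\dd x\le CM^{1/2}\bar e .
\]
\end{theorem}

\begin{proof}
Let $L\ge2d$ be an integer, to be fixed in Step 3. Until then, $C$ depends only on $d$, while $C_L$ may also depend on $L$. Let $\mathcal D_k$ be the partition of $q_0$ into half-open cubes of side $r_k:=L^{-k}$. For $q\in\mathcal D_k$ put $r_q:=r_k$, and let $q^*$ be the concentric ball of radius $2dr_k$. For fixed $k$, the overlap of these balls is at most $C$. If $\hat q\in\mathcal D_{k-1}$ is the parent of $q$, then $U_{r_{k-1}}(q^*)\subset\hat q^*$. Put $c_0:=(2d)^{-d}/16$.

\emph{Step 1: Opaque cubes.} For $y\notin K$ and $\xi\in\Sph$, let $\lambda(y,\xi)\in(0,\infty]$ be the length of the component of $(y+\R\xi)\setminus K$ containing $y$. Along a line parallel to $\xi$, the integral of $1/\lambda$ counts the bounded components, so it is at most the number of points of $K$ on the line. Integrating over these lines gives
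\begin{equation}\label{crofton}
\int_{\R^d}\frac{{\rm d}y}{\lambda(y,\xi)}\le\Hd(K).
\end{equation}
Let $\varsigma$ be the product of Lebesgue measure and the uniform probability on $\Sph$. We call $q\in\mathcal D_k$ \emph{opaque} if $k=0$ or if
\[
\varsigma\big(\{(y,\xi)\in q^*\times\Sph\colon\lambda(y,\xi)\le2r_{k-1}\}\big)>\tfrac12c_0|q^*| .
\]
Since $\sum_{k\colon2Lr_k\ge\lambda}r_k^{-1}\le4L/\lambda$, we deduce from \eqref{crofton} that
\begin{equation}\label{packing}
\sum_{q\text{ opaque}}r_q^{d-1}\le1+C\sum_{k\ge1}r_k^{-1}\varsigma(\{\lambda\le2Lr_k\})\le CLM .
\end{equation}

\emph{Step 2: From a cube to its parent.} For a rigid motion $a$ define
\[
\Delta_q(a):=\min\big\{t\ge0\colon|\{y\in q^*\colon|u(y)-a(y)|\le tr_q\}|\ge c_0|q^*|\big\}.
\]
We claim that there is $C_0=C_0(d)\ge2$, \emph{independent of $L$}, such that
\begin{equation}\label{onestep}
\Delta_{\hat q}(a)\le C_0\Delta_q(a)+C_L\fint_{\hat q^*}|e(u)|\dd x\qquad\text{if $q$ is not opaque.}
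\end{equation}
Write $r=r_q$, $r'=Lr$, $t=\Delta_q(a)$, and $F:=\{y\in q^*\colon|u-a|\le tr\}$. At least half of the pairs in $F\times\Sph$ satisfy $\lambda>2r'$. For these, one of the segments $[y,y\pm r'\xi]$ misses $K$. By symmetry in $\xi$, the set
\[
W:=\{(y,z)\in F\times\hat q^*\colon|z-y|\le r',\ [y,z]\cap K=\emptyset\}
\]
has measure at least $\frac14|F||B_{r'}|=4c_0|F||\hat q^*|$. Let $I(y,z):=\int_0^1|e(u)|(y+s(z-y))\dd s$. Changing variables in $z$ for $s\ge\frac12$ and in $y$ for $s<\frac12$ gives $\iint_{\hat q^*\times\hat q^*}I\le2^d|\hat q^*|\int_{\hat q^*}|e(u)|$. As $|F|\ge c_0L^{-d}|\hat q^*|$, Chebyshev's inequality provides $W'\subset W$ of measure at least $2c_0|F||\hat q^*|$ on which $I\le\bar I:=C_L\fint_{\hat q^*}|e(u)|$. By Fubini's theorem, the points $z$ whose section $W'_z\subset F$ has measure at least $c_0|F|$ form a set $F'$ with $|F'|\ge c_0|\hat q^*|$.

For a.e.\ $z\in F'$ and a.e.\ $y\in W'_z$, integration along $[y,z]$ gives
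\[
(u-a)(z)\cdot(z-y)=(u-a)(y)\cdot(z-y)+\int_0^1e(u)(y+s(z-y))(z-y)\cdot(z-y)\dd s .
\]
The right-hand side is bounded in modulus by $r'(tr+r'\bar I)$. If $(u-a)(z)\ne0$, the set $W_z'\subset q^*$ thus lies in a slab of width $2r'(tr+r'\bar I)/|(u-a)(z)|$. Since $|W'_z|\ge c_0^2|q^*|$, this width is at least $r/C$. Hence $|u-a|\le Cr'(t+L\bar I)$ a.e.\ on $F'$, which proves \eqref{onestep}.

\emph{Step 3: The initial scale.} Fix an integer $L\ge\max\{2d,4C_0^2\}$. From now on all constants depend only on $d$. Theorem \ref{th:CCS} on $q^*$ provides $\omega_q$ and $a_q$. If $\Hd(K\cap q^*)\le cr_q^{d-1}$ with $c$ small, then $|\omega_q|\le\frac14|q^*|$. Otherwise we redefine $\omega_q:=q^*$. In both cases $|\omega_q|\le Cr_q\Hd(K\cap q^*)$. Thus $\omega^k:=\bigcup_{q\in\mathcal D_k}(q\cap\omega_q)$ has measure at most $CMr_k$. For $x\in q\setminus\omega_q$ with $q\in\mathcal D_k$, set
\[
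f_k(x):=|\nabla u(x)-\nabla a_q|+r_k^{-1}|u(x)-a_q(x)|+\Big(\fint_{q^*}|e(u)|^2\Big)^{1/2}.
\]
Then $\|f_k\|_{L^2(q_0\setminus\omega^k)}\le C\bar e$, and Chebyshev's inequality gives $\Delta_q(a_q)\le Cf_k(x)$.

For a.e.\ $x\in q_0$ there is a least $k=k(x)$ with $x\notin\omega^k$, and $|\{k(\cdot)=k\}|\le CMr_k$. Let $q\in\mathcal D_{k(x)}$ contain $x$, put $a_x:=a_q$, and let $q(x)$ be the smallest opaque cube containing $q$. Let $\mathcal M$ be the uncentered maximal function of $|e(u)|$. Applying \eqref{onestep} at most $k(x)$ times, we obtain
\[
\Delta_{q(x)}(a_x)\le b(x):=\bar e+CC_0^{k(x)}\big(f_{k(x)}(x)+\mathcal M(x)\big).
\]
By the Cauchy--Schwarz inequality, the maximal theorem, and the choice of $L$,
\begin{equation}\label{bint}
\int_{q_0}b\dd x\le\bar e+C\bar e\sum_{k\ge0}C_0^k(ML^{-k})^{1/2}\le CM^{1/2}\bar e .
\end{equation}

\emph{Step 4: Boundedly many rigid motions per cube.} Fix an opaque cube $q$. For $x$ with $q(x)=q$ and $b(x)<\infty$, the set $F(x):=\{y\in q^*\colon|u-a_x|\le r_qb(x)\}$ has measure at least $c_0|q^*|$. Let $N_0:=\lceil2/c_0\rceil$. We select points $x_1,x_2,\dots$ as follows. Choose $x_i$ among the remaining points so that $b(x_i)$ is at most twice the infimum of $b$ over them. Then remove all $x$ with $|F(x)\cap F(x_i)|\ge N_0^{-2}|q^*|$. Fewer than $N_0$ points are selected, since otherwise $\bigcup_{i\le N_0}F(x_i)$ would have measure at least $(N_0c_0-\frac12)|q^*|>|q^*|$.

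If $x$ is removed at stage $i$, then $|a_x-a_{x_i}|\le3r_qb(x)$ on $F(x)\cap F(x_i)$. By \eqref{affine}, $f_{k(x)}(x)\le b(x)$, and $r_{k(x)}\le r_q$, we conclude that
\begin{equation}\label{cluster}
|\nabla u(x)-\nabla a_{x_i}|+r_q^{-1}|u(x)-a_{x_i}(x)|\le Cb(x).
\end{equation}

\emph{Step 5: Removing the axes.} Let $a=a_{x_i}$ with $\nabla a\ne0$. The skew matrix $\nabla a$ commutes with the orthogonal projection $\Pi$ onto a two-dimensional plane, on which it acts as a rotation multiplied by its operator norm. Hence $|a(x)|\ge c|\nabla a||\Pi x-p|$ for some point $p$ of that plane. The convex set $\{x\in q\colon|\Pi x-p|\le\sigma r_q\}$ has volume and perimeter at most $C\sigma r_q^{d-1}$. Let $\omega$ be the union of these sets over all opaque cubes and all selected motions. By \eqref{packing}, $|\omega|+\Hd(\partial^*\omega)\le C\sigma M$.

For $x\notin\omega$ we have $|\nabla a_{x_i}|\le C|a_{x_i}(x)|/(\sigma r_{q(x)})$. Then \eqref{cluster} gives $|\nabla u(x)|\le C\sigma^{-1}(|u(x)|/r_{q(x)}+b(x))$. We take $b_1:=C\sum_{q\text{ opaque}}r_q^{-1}\one_q$ and $b_2:=Cb$, and conclude by \eqref{packing} and \eqref{bint}.
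\end{proof}

\begin{corollary}[A scalar separating function]\label{cor:sep}
Given $M\ge1$ and $\alpha,\beta>0$, there are $\bar e>0$ and $\alpha'\in(0,\alpha)$ such that for all $u$, $K$ as in \eqref{class} there is $f\in BV(q_0;[0,1])$ with
\[
f=0\text{ on }\{|u|\le\alpha'\},\qquad|\{|u|\ge\alpha,\ f\ne1\}|\le\beta,\qquad|Df|(\operatorname{int}q_0\setminus K)\le\beta .
\]
\end{corollary}

\begin{proof}
Choose $\sigma$ with $C\sigma M\le\beta/2$. For $N\ge1$ let $\alpha':=\alpha\exp(-N)$ and
\[
f:=\min\{1,N^{-1}\log^+(|u|/\alpha')\}\,\one_{q_0\setminus\omega}.
\]
The first two properties are clear. By Theorem \ref{th:korn}, the variation of $f$ outside $K$ is at most $\beta/2+C(N\sigma)^{-1}(M+M^{1/2}\bar e/\alpha')$. Take $N$ large and $\bar e:=\alpha'$.
\end{proof}

\subsection*{Completing the crack to a cut}

\begin{proof}[Proof of Theorem \ref{th:stab}{\rm(i)}]
Since the limits $m(Z)$ exist, we may pass to subsequences freely. Assume that $\bar\mu_n:=\mu_n+|e(w_n)|^2\one_{\Omega\setminus\Gamma_n}\dd x$ converges weakly$^*$. Put $J:=J_w\cup(\partial^*A\cap\Omega')$. For $x\in J$ with normal $\nu$, write $\pi(y):=(y-x)\cdot\nu$. Almost every $x\in J$ has the following properties, for a suitable sign of $\nu$.
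\begin{itemize}
\item There is $M_0$ with $\limsup_n\bar\mu_n(B_{4dr}(x))<M_0r^{d-1}$ for all small $r$.
\item There are $a\in Y$ and $\alpha>0$ as follows. In $\{\pi<0\}$, the set $A$ has density zero at $x$ and $w$ has approximate limit $a$. In $\{\pi>0\}$, the set $A\cup\{|w-a|>\alpha\}$ has full density at $x$.
\item If $x\in\partial_D\Omega$, then $\partial\Omega$ is differentiable at $x$ with inner normal $\nu$, and $a=0$.
\end{itemize}
The first holds because a finite measure has finite upper $(d-1)$-density $\Hd$-a.e. For the second, recall that $w$ has one-sided traces a.e.\ on $\partial^*A\cap\Omega'$ \cite[Theorem 5.2]{DM}. At almost every other point of $J$, the set $A$ has density $0$ or $1$, and density $1$ is excluded because $w=0$ on $A$. The third holds because $w=0$ on $D$ and $A\subset\Omega$.

Fix such an $x$, a number $\theta\in(0,\frac14)$, and a rational $\eta\in(0,\theta)$. It suffices to find $Z\in\mathcal Z_\theta(x,\nu)$ with $m(Z)\le\theta$. For small rational $r$, the open cube $q$ with center $x$ and side $4r$ is compactly contained in $\Omega'$. We have $q\cap D\subset\{\pi<\eta r/8\}$, and $q\cap D=\emptyset$ if $x\in\Omega$. Choose $Z=(z,r,\nu',\eta)\in\mathcal Z_\theta(x,\nu)$ with $|(y-z)\cdot\nu'-\pi(y)|<\eta r/2$ on $q$. Let $\zeta$ be a cut-off function with $\zeta=1$ on $\{|\pi|\le\eta r/8\}$, $\zeta=0$ on $\{|\pi|\ge\eta r/4\}$, and $|\nabla\zeta|\le C/(\eta r)$.

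\emph{Case} (A). Let $\vartheta,\beta\in(0,1)$ and $\delta:=\vartheta\ell_n$, and let $N_n$ be as in \eqref{cubes}. For large $n$ we have $h_n\le\delta$. Consider $(w_n-a)\one_{q\setminus N_n}$, and rescale the independent variable so that $q$ becomes the unit cube. By \eqref{cubes}, condition \eqref{class} holds with $M=C(1+M_0/\vartheta)$, and the squared $L^2$-norm of the strain is at most $CM_0r$. Corollary \ref{cor:sep} therefore applies if $r$ is small and then $n$ is large. Scaling back, and using \eqref{wconv} and the densities at $x$, we obtain $f_n\colon q\to[0,1]$ with $f_n=0$ on $q\cap D$ and
\[
|Df_n|(q\setminus N_n)\le C\beta r^{d-1},\qquad\|f_n-\one_{\{\pi>0\}}\|_{L^1(q)}\le C\beta r^d .
\]
The function
\begin{equation}\label{glue}
\tilde f_n:=\zeta f_n+(1-\zeta)\one_{\{\pi>0\}}
\end{equation}
vanishes on $q\cap D$, and $D\tilde f_n=\zeta Df_n+(f_n-\one_{\{\pi>0\}})\nabla\zeta$. By the coarea formula, some superlevel set $E_n=\{\tilde f_n>t\}$ with $t\in(0,1)$ satisfies
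\begin{equation}\label{perE}
\Hd(\partial^*E_n\cap q\setminus N_n)\le C\beta\eta^{-1}r^{d-1}.
\end{equation}
It does not meet $D$, and it agrees with $\{\pi>0\}$ in $q\cap\{|\pi|\ge\eta r/4\}$. For a node $p$, set $\chi(p):=1$ if $\dist(p,D)>\delta$ and $|E_n\cap B_\delta(p)|>\frac12|B_\delta|$, and $\chi(p):=0$ otherwise. For large $n$ this is a cut of $Z$.

A simplex $T$ of $\Sigma(\chi)$ has nodes $p,p'$ with $\chi(p)=1$ and $\chi(p')=0$. Both $E_n$ and its complement then occupy a fixed fraction of $B_{3\delta}(p)$. If $\dist(p',D)\le\delta$, this follows from \eqref{densD}. We distinguish two kinds of simplices.

Suppose first that $B_{3\delta}(p)$ misses $N_n$. The relative isoperimetric inequality gives $\Hd(\partial^*E_n\cap B_{3\delta}(p))\ge c\delta^{d-1}$. By \eqref{perE}, a maximal disjoint family of such balls has at most $C\beta\eta^{-1}(r/\delta)^{d-1}$ members. By \eqref{cover}, all simplices of this kind together cost at most $C\beta\eta^{-1}\vartheta^{1-d}r^{d-1}$.

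If $B_{3\delta}(p)$ meets $N_n$, then $\UT(T)\subset U_{(1+C\vartheta)\eps_n}(X)$, where $X:=\Gamma_n\cap\overline B_{2r}(x)$. We use Kneser's inequality $|U_{s\eps}(X)|\le s^d|U_\eps(X)|$ for $s\ge1$ \cite{Kn}. (For finite $X$ it follows by a dilation in each Voronoi cell, and in general by approximation.) Since $U_{\eps_n}(X)\subset\UT(\Gamma_n)$, the additional cost of all these simplices is at most $C\vartheta\mu_n(B_{3r}(x))\le C\vartheta M_0r^{d-1}$.

Altogether, $m(Z)\le C\vartheta M_0+C\beta\eta^{-1}\vartheta^{1-d}$. Choosing first $\vartheta$, then $\beta$, and then $r$ small, we get $m(Z)\le\theta$.

\emph{Case} (B). Now $|\nabla w_n|\le C|e(w_n)|$. Take $f_n:=\min\{1,|w_n-a|/\alpha\}$ and define $\tilde f_n$ by \eqref{glue}. For $t\in(0,1)$ and large $n$, the nodal values $\chi_t(p):=\one_{\{\tilde f_n>t\}}(p)$ define a cut of $Z$, because $w_n$ vanishes on each simplex meeting $D$. The set of $t$ for which a given $T$ belongs to $\Sigma(\chi_t)$ has length at most $\operatorname{osc}_T\tilde f_n$. Since $w_n$ is affine on $T$ and $|T|\ge ch_n^d$, for large $n$ we have
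\[
h_n^{d-1}\operatorname{osc}_T\tilde f_n\le C\int_T\Big(\frac{|\nabla w_n|}{\alpha}+\frac{|f_n-\one_{\{\pi>0\}}|}{\eta r}\Big)\dd y .
\]
Each simplex costs at most $Ch_n^{d-1}$ by \eqref{cover}, and those of $\Gamma_n$ cost nothing. Moreover, $\int_{q\setminus\Gamma_n}|\nabla w_n|\le CM_0^{1/2}r^{d-1/2}$ and $\limsup_n\|f_n-\one_{\{\pi>0\}}\|_{L^1(q)}=o(r^d)$. Summing over the simplices and averaging in $t$, we get $m(Z)\le\theta$ for small $r$.
\end{proof}

\subsection*{Construction of the competitors}
The following lemma is proved in Appendix \ref{sec:app}.

\begin{lemma}[Rough discretization]\label{lem:rough}
Let $v\in GSBD^2(\R^d;Y)$ have bounded support and vanish on $D$. There are $v_n\in V_n$ vanishing on $D$ and families of simplices $\Sigma_n$ such that, with $C$ independent of $v$:
\begin{itemize}
\item[(i)] $\int_{\R^d\setminus\bigcup\Sigma_n}|e(v_n)-e(v)|^2\dd x\to0$;
\item[(ii)] $\limsup_nS_n\big(\bigcup\{T\in\Sigma_n\colon T\cap X\ne\emptyset\}\big)\le C\Hd(J_v\cap X)$ for every closed set $X$;
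\item[(iii)] if $v$ is a rigid motion on $U_{C\ell_n}(T)$, then $v_n=v$ on $T$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:stab}{\rm(ii)}]
Extend $v$ by zero outside $\Omega$, and let $J$ be the jump set of the extension. Put $f:=\varphi_*(\cdot,\nu_J)$ on $J\cap\Omega'$ and $f:=0$ on $J\setminus\Omega'$. By Lemma \ref{lem:bounds}, $f$ is essentially bounded. Fix $\theta\in(0,\frac1{10})$. A number $\theta'\in(0,\theta)$ will be chosen below. Constants may now depend on $v$, and only $C_\theta$ depends on $\theta$.

\emph{Step 1: Covering.} Take an open set $O\supset J$ with $\int_O|e(v)|^2\le\theta'$. For a.e.\ $x\in J$, with $\nu$ and $\pi$ as before, and for all small $r$, the ball $B=\overline B_r(x)\subset O$ satisfies
\begin{gather*}
\Hd(J\cap B\cap\{|\pi|\ge\theta r\})\le\theta'r^{d-1},\qquad\varpi r^{d-1}\le2\Hd(J\cap B),\\
(f(x)+\theta)\varpi r^{d-1}\le\int_{J\cap B}(f+2\theta)\dd\Hd .
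\end{gather*}
For a suitable sign of $\nu$, it is also of one of three types:
\begin{itemize}
\item \emph{interior:} $B\subset\Omega$;
\item \emph{Dirichlet:} $B\subset\Omega'$ and $B\cap\{\pi<-\theta r\}\subset B\cap D\subset\{\pi<\theta r\}$;
\item \emph{Neumann:} $x\notin\Omega'$, $B\cap D=\emptyset$, and $B\cap\Omega\subset\{\pi<\theta r\}$.
\end{itemize}
Indeed, at a.e.\ $x\in\partial\Omega\cap\partial\Omega'$ both domains have density $\frac12$. There $D$ has density zero, so $x\notin\overline D$ by \eqref{densD}. For $x\in\Omega'$ we admit only radii $r$ for which there is a cell $Z\in\mathcal Z_\theta(x,\nu)$ of radius $r$ with $m(Z)<f(x)+\theta$. By \eqref{cell}, there are arbitrarily small such radii.

The Vitali--Besicovitch theorem gives finitely many disjoint balls $B_i$ of this kind with $\Hd(J\setminus\bigcup_iB_i)\le\theta$. Note that $\sum_ir_i^{d-1}\le C$. For Neumann balls put $\chi_i:=0$ and $\Sigma(\chi_i):=\emptyset$. For the other balls and large $n$, choose almost optimal cuts $\chi_i$ of the cells $Z_i$, so that
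\begin{equation}\label{cutcost}
\sum_i\big(S_n(\Gamma_n\cup\Sigma(\chi_i))-S_n(\Gamma_n)\big)\le\int_Jf\dd\Hd+C\theta .
\end{equation}

\emph{Step 2: Making $v$ rigid near the jump.} Theorem \ref{th:CCS} on the caps $C_i^\pm:=\operatorname{int}B_i\cap\{\pm\pi_i>3\theta r_i\}$ gives sets $\omega_i^\pm$ and $Y$-valued rigid motions $a_i^\pm$. In Dirichlet balls, $a_i^-=0$ and $\omega_i^-=\emptyset$. Let $B_i':=B_{(1-\theta)r_i}(x_i)$, and let $\zeta_i$ be a cut-off function supported in $\operatorname{int}B_i$, with $\zeta_i=1$ on $B_i'$ and $|\nabla\zeta_i|\le C/(\theta r_i)$. Define
\[
\hat v:=\begin{cases}
v-\zeta_i(v-a_i^\pm)&\text{on }C_i^\pm\setminus\omega_i^\pm,\\
a_i^\pm&\text{on }\omega_i^\pm,\\
0&\text{on the slab }B_i\cap\{|\pi_i|\le3\theta r_i\},\\
v&\text{outside }\bigcup_iB_i .
\end{cases}
\]
Then $\hat v\in GSBD^2(\R^d;Y)$, $\hat v=0$ on $D$, $\hat v=a_i^\pm$ on $B_i'\cap C_i^\pm$, and $e(\hat v)=0$ on $B_i'$. Let
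\[
R_i:=B_{(1-2\theta)r_i}(x_i)\cap\{|\pi_i|<4\theta r_i\},\qquad X:=\R^d\setminus{\textstyle\bigcup_i}R_i .
\]
In $B_i$, the jump set of $\hat v$ lies in the union of $J\cap\{|\pi_i|\ge\theta r_i\}$, $\partial^*\omega_i^\pm$, and the boundary of the slab. The part of that boundary outside $R_i$ has measure at most $C\theta r_i^{d-1}$. If $\theta'$ is small enough, Theorem \ref{th:CCS} therefore yields
\begin{equation}\label{vhat}
\|e(\hat v)-e(v)\|_{L^2}^2\le C_\theta\theta'\le\theta,\qquad\Hd(J_{\hat v}\cap X)\le C\theta+C_\theta\theta'\le C\theta .
\end{equation}

\emph{Step 3: Jump transfer.} Let $\hat v_n$ and $\Sigma_n$ be given by Lemma \ref{lem:rough} for $\hat v$. Define $v_n\in V_n$ by the nodal values
\[
v_n(p):=\chi_i(p)a_i^+(p)+(1-\chi_i(p))a_i^-(p)\quad\text{for }p\in R_i,\qquad v_n(p):=\hat v_n(p)\quad\text{for }p\in X.
\]
For $B_i$ not of Neumann type, $B_i'$ lies in the ball of the cell $Z_i$. By the definition of $\mathcal Z_\theta$, we have $\chi_i=1$ at the nodes in $B_i'\cap C_i^+$ and $\chi_i=0$ at the nodes in $B_i'\cap C_i^-$. In a Dirichlet ball, the constant value of $\chi_i$ on the simplices meeting $D\cap B_i'$ is thus $0$. Hence $v_n=0$ on $D$ for large $n$.

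The boundary of $R_i$ consists of two flat faces and a spherical band $L_i$ of area at most $C\theta r_i^{d-1}$. Let $\Phi_n$ be the union of $\Gamma_n$, of all $\Sigma(\chi_i)$, of the breakable simplices meeting some $L_i$, and of the breakable simplices of $\Sigma_n$ meeting $X$. By \eqref{cutcost}, \eqref{cover}, Lemma \ref{lem:rough}(ii), and \eqref{vhat},
\[
\limsup_n\big(S_n(\Phi_n)-S_n(\Gamma_n)\big)\le\int_Jf\dd\Hd+C\theta .
\]

Let $T$ be a breakable simplex not in $\Phi_n$, with $n$ large. If $T\subset X$, then $T\notin\Sigma_n$ and $v_n=\hat v_n$ on $T$. If $T\subset R_i$, then $\chi_i$ is constant on $T$, so $v_n$ is rigid there. Otherwise $T$ meets a flat face $\{\pi_i=\pm4\theta r_i\}$ of some $R_i$, which in a Neumann ball must be the lower one. Then $v_n=a_i^\pm$ on $T$, by Lemma \ref{lem:rough}(iii) and the values of $\chi_i$. In the last two cases $e(v_n)=0=e(\hat v)$ on $T$.

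The simplices meeting $D$ cover a part of $\Omega$ of vanishing measure, and $v_n=0$ on them. Since also $|\Phi_n|\le C\ell_n$, Lemma \ref{lem:rough}(i) shows that $e(v_n)\one_{\Omega\setminus\Phi_n}\to e(\hat v)$ in $L^2(\Omega)$. In view of \eqref{vhat}, a diagonal argument with $\theta\to0$ finishes the proof.
\end{proof}

\section{Proofs of the further results}\label{sec:further}

\begin{proof}[Proof of Theorem \ref{th:ratio}]
Along a subsequence, either (A) or (B) holds. Define $\varphi$ as in Section \ref{sec:limit}, and apply Lemma \ref{lem:bounds} and Proposition \ref{prop:conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:simul}]
Conditions (a)--(c) for the data $g_n(\tau_n(t))$ follow from \eqref{incr}. Test step $i+1$ with $(u^i+g_n(t_{i+1})-g_n(t_i),\Gamma^i)$ and sum over $i$. This gives \eqref{ineq} with the error $C\sum_i(\int_{t_i}^{t_{i+1}}\|e(\dot g_n)\|_{L^2}\dd s)^2$, which vanishes in the limit because $\|e(\dot g_n)\|_{L^2}$ is equi-integrable. Thus Proposition \ref{prop:conv} applies.
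\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $\psi$ be smooth, with $\psi=0$ on $(-\infty,\frac14]$ and $\psi=1$ on $[\frac34,\infty)$. For $\xi\in Y$ consider the time-independent data $g=\psi(x_d)\xi$ and $g_n=I_ng$. For large $n$, both equal $0$ on the lower component $D^-$ of $D$ and $\xi$ on the upper component $D^+$. Let $\mathcal I_n(\xi)$ and $\mathcal I(\xi)$ be the infima of $\E_n$ and of $\E(v,J_v)$ for these data. Convergence of the energies at $t=0$ would make $\mathcal I(\xi)$ a limit point of $\mathcal I_n(\xi)$.

(i) For $\varphi\equiv\kappa$, a horizontal crack gives $\mathcal I(\xi)\le\kappa$. Take $\xi=\Lambda e_d$ if $Y=\R^d$ and $\xi=\Lambda e_1$ otherwise. Let $(u,\Gamma)$ be admissible, and let $P$ be the area of the projection of $\Gamma$ onto $\{x_d=0\}$. Integration along the vertical segments missing $\Gamma$ shows that the elastic energy is at least $c\Lambda^2(1-P)^+$. Fubini's theorem and quasi-uniformity give $|U_{\eps_n}(\Gamma)|\ge|\Gamma|+2\eps_nP\ge(ch_n+2\eps_n)P$. Hence
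\[
\mathcal I_n(\xi)\ge\min\{c\Lambda^2,\kappa(1+ch_n/\eps_n)\},
\]
and $\liminf_n\mathcal I_n(\xi)>\kappa$ for large $\Lambda$.

(ii) \emph{The mesh.} Let $s:=1/200$. Start from the rectangular grid formed by the \emph{hinge lines} $x_1\in\Z$, the lines $x_1\in\Z+\frac12+\{0,s,2s,3s\}$, and the lines $x_2\in\Z+\{-s,0,s,2s\}$. Divide the rectangles periodically by diagonals. If a rectangle has a side on a hinge line, use the diagonal through the lower end of that side. Finally, move each node $(k,m+2s)$, $k,m\in\Z$, to $(k,m+\frac12)$. This defines $\T$.

Number the nodes $P_j$ of a hinge line and the nodes $P_j'$ of an adjacent vertical line upwards, with $j=0$ at height $0$. The strip between these lines consists of the triangles $P_jP_j'P_{j+1}'$ and $P_jP_{j+1}P_{j+1}'$. Choose $\eps_0$ smaller than the distance between any two disjoint triangles. Then $\UT(\Gamma)$ is the union of the triangles touching $\Gamma$, and $S_n(\Gamma)=\kappa'n|\UT(\Gamma)|$ with $\kappa':=\kappa/(2\eps_0)$.

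\emph{Sliding.} On $\T$, prescribe the nodal values $0$ for $x_2\le0$ and $e_1$ for $x_2>1$. For $0<x_2\le1$ and $k-\frac12+2s\le x_1\le k+\frac12+s$, use the rigid motion $a_k(x):=(x_2,k-x_1)$. Note that $a_k(k,0)=0$ and $a_k(k,1)=e_1$. The interpolant is therefore rigid on all triangles except possibly the following:
\begin{itemize}
\item the triangles $P_jP_j'P_{j+1}'$ with $j\in\{0,4\}$;
\item those with $x_1\in\Z+\frac12+[0,3s]$ and $x_2\in[0,s]\cup[1,1+s]$;
\item those with $x_1\in\Z+\frac12+[s,2s]$ and $x_2\in[0,1+s]$.
\end{itemize}
All triangles touching these lie in
\[
\big\{x_2\in[-s,2s]\cup[1-s,1+2s]\big\}\cup\big\{x_1\in\Z+\tfrac12+[0,3s],\ x_2\in[0,1]\big\},
\]
a set of area at most $9s$ per period. Rescale this field to $\T_n$, translate it by a period to a height near $\frac12$, multiply it by $\Lambda$, and break the exceptional triangles that meet $\Omega$. The elastic energy vanishes, so
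\begin{equation}\label{shear}
\limsup_n\mathcal I_n(\Lambda e_1)\le9s\kappa'<\kappa'/20\qquad\text{for all }\Lambda .
\end{equation}

\emph{Opening.} Let $\xi=\Lambda e_2$ and $1\le k\le n-1$. In the strip to the right of the hinge line $x_1=k/n$, consider the triangles $P_jP_{j+1}P_{j+1}'$ with $0\le j<4n$. Their vertical sides cover $\{k/n\}\times[0,1]$, and each has area $|P_{j+1}-P_j|/(4n)$. If none is broken, then $\int_0^1\partial_2u_2(k/n,x_2)\dd x_2=\Lambda$ shows that they carry elastic energy at least $c\Lambda^2/n$. If one is broken, it has a vertex $P_j$ with odd index. This vertex belongs to a triangle of the same strip with area $(\frac12-s)/(4n^2)\ge1/(10n^2)$, which is then part of $\UT(\Gamma)$. The strips are disjoint. Summing over $k$, we find $\Lambda_0$ such that
\begin{equation}\label{tension}
\liminf_n\mathcal I_n(\Lambda_0e_2)\ge\min\{c\Lambda_0^2,\kappa'/10\}=\kappa'/10 .
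\end{equation}

\emph{Conclusion.} Suppose that the convergence statement held for some toughness $\varphi$. By \eqref{shear}, for each $\Lambda$ there is $w\in GSBD^2(\Omega')$ with $w=0$ on $D^-$, $w=e_1$ on $D^+$, $S(J_w)\le\kappa'/20$, and $\|e(w)\|_{L^2}\le C/\Lambda$. Let $\beta>0$ and take $\Lambda$ large. Approximate $w$ by Theorem \ref{th:density}, extend by zero, and apply Corollary \ref{cor:sep} with $\alpha=\frac12$ in a square containing $\Omega'$. For a sufficiently close approximation we obtain $f\in BV(\Omega';[0,1])$ with
\[
|Df|(\Omega'\setminus J_w)+\|f\|_{L^1(D^-)}+\|1-f\|_{L^1(D^+)}\le C\beta .
\]
Replace $f$ by $0$ on $D^-$ and by $1$ on $D^+$. Since $J_w\cap D=\emptyset$, the trace inequality on $D^\pm$ shows that this adds at most $C\beta$ to the variation outside $J_w$. By the coarea formula there is $E\supset D^+$, disjoint from $D^-$, with $\mathcal H^1(\partial^*E\cap\Omega'\setminus J_w)\le C\beta$. Testing with $\Lambda_0e_2\one_E$ gives $\mathcal I(\Lambda_0e_2)\le\kappa'/20+C\beta$. For small $\beta$ this contradicts \eqref{tension}.
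\end{proof}

\appendix

\section{Quoted results and remaining proof}\label{sec:app}

Let $O\subset\R^d$ be a bounded connected open set with Lipschitz boundary.

\begin{theorem}[Korn inequality for small jump sets {\cite{CCS}}, see also {\cite[Theorem 3.3]{CFSo}}]\label{th:CCS}
There is a constant $C$, depending only on the shape of $O$, such that for every $u\in GSBD^2(O)$ there are $\omega\subset O$ and a rigid motion $a$ with
\begin{gather*}
\Hd(\partial^*\omega)+|\omega|^{(d-1)/d}\le C\Hd(J_u),\\
(\operatorname{diam}O)^{-1}\|u-a\|_{L^2(O\setminus\omega)}+\|\nabla u-\nabla a\|_{L^2(O\setminus\omega)}\le C\|e(u)\|_{L^2(O)} .
\end{gather*}
\end{theorem}

If $u$ takes values in $\R e_1$, we may take $a$ to be a constant in $\R e_1$. Indeed, then $|\nabla u|\le\sqrt2|e(u)|$. If $|\omega|\le\frac12|O|$, this gives $\|\nabla a\|_{L^2(O)}\le C\|e(u)\|_{L^2(O)}$, and we replace $a$ by the projection onto $\R e_1$ of one of its values in $O$. Otherwise we take $\omega=O$ and $a=0$.

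\begin{theorem}[Compactness {\cite[Theorem 1.1]{CC2}}]\label{th:CC}
Let $u_k\in GSBD^2(O)$ with $\|e(u_k)\|_{L^2}+\Hd(J_{u_k})$ bounded. Along a subsequence, $A:=\{|u_k|\to\infty\}$ has finite perimeter, and there is $u\in GSBD^2(O)$ with $u=0$ on $A$ such that $u_k\to u$ a.e.\ in $O\setminus A$, $e(u_k)\rightharpoonup e(u)$ in $L^2(O\setminus A)$, and $\Hd(J_u\cup(\partial^*A\cap O))\le\liminf_k\Hd(J_{u_k})$.
\end{theorem}

\begin{theorem}[Density {\cite[Theorem 1.1]{CC1}}]\label{th:density}
For $u\in GSBD^2(O)$ there are $u_k\in SBV^2(O;\R^d)$, with $J_{u_k}$ closed in $O$ and $u_k\in W^{1,\infty}(O\setminus J_{u_k})$, such that $u_k\to u$ in measure, $e(u_k)\to e(u)$ in $L^2$, and $\Hd(J_{u_k}\triangle J_u)\to0$.
\end{theorem}

We also use an elementary estimate. If $a$ is affine and $F\subset B_r$ satisfies $|F|\ge c|B_r|$, then
\begin{equation}\label{affine}
\sup_{B_r}|a|+r|\nabla a|\le C(c,d)\Big(\fint_F|a|^2\dd x\Big)^{1/2}.
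\end{equation}
It holds because, for $a\ne0$, the set $\{|a|\le t\sup_{B_r}|a|\}$ occupies a fraction at most $Ct$ of $B_r$.

\begin{proof}[Proof of Lemma \ref{lem:rough}]
Let $\delta:=C_*\ell_n\ge h_n$. Take a smooth partition of unity $(\zeta_z)_{z\in\delta\Z^d}$ with $\operatorname{supp}\zeta_z\subset B_{d\delta}(z)$ and $|\nabla^j\zeta_z|\le C\delta^{-j}$ for $j\le2$. Put $B^z:=B_{10d\delta}(z)$, let $F_z$ be the mean of $e(v)$ on $B^z$, and let $o_z:=\|e(v)-F_z\|_{L^2(B^z)}$. Approximating $e(v)$ in $L^2$ by continuous functions shows that $\sum_zo_z^2\to0$.

Call $z$ \emph{good} if $\Hd(J_v\cap B^z)\le c_1\delta^{d-1}$, where $c_1$ is a small constant. For good $z$, apply Theorem \ref{th:CCS} to the difference of $v$ and a $Y$-valued linear map with strain $F_z$. This gives a $Y$-valued affine map $A_z$ and a set $\omega_z$ with $|\omega_z|\le Cc_1\delta^d$ such that
\begin{equation}\label{Az}
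\delta^{-1}\|v-A_z\|_{L^2(B^z\setminus\omega_z)}+\|e(v)-e(A_z)\|_{L^2(B^z)}\le Co_z .
\end{equation}
If $\dist(z,D)\le2d\delta$, then by \eqref{densD} the function $v$ vanishes on a fixed fraction of $B^z$ outside $\omega_z$. By \eqref{affine}, estimate \eqref{Az} then remains true for $A_z:=0$, and we make this choice. For $z$ not good, we also put $A_z:=0$.

Let $f:=\sum_z\zeta_zA_z$ and $v_n:=I_nf$. Let $\Sigma_n$ consist of the simplices meeting $B_{d\delta}(z)$ for some $z$ that is not good. Since $f=0$ on $U_\delta(D)$, we have $v_n=0$ on $D$. If $v$ is rigid on $B^z$, then $z$ is good and $A_z=v$ by \eqref{Az}. This gives (iii). At most $C\delta^{1-d}\Hd(J_v\cap U_{C\delta}(X))$ points within distance $(d+1)\delta$ of $X$ are not good. Hence (ii) follows from \eqref{cover}.

Finally, let $T\notin\Sigma_n$, and choose $z$ such that $B_{d\delta}(z)$ meets $T$. Then $T\subset B^z$, and every $z'$ for which $B_{d\delta}(z')$ meets $T$ is good. By \eqref{Az} and \eqref{affine}, such $z'$ satisfy
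\[
\delta^{-1}\sup_{B^z}|A_z-A_{z'}|+|\nabla A_z-\nabla A_{z'}|\le C\delta^{-d/2}(o_z+o_{z'}).
\]
Since $f-A_z=\sum_{z'}\zeta_{z'}(A_{z'}-A_z)$, we obtain on $T$
\[
|\nabla f-\nabla A_z|+\delta|\nabla^2f|\le C\delta^{-d/2}\sum_{|z'-z|\le3d\delta}o_{z'} .
\]
By \eqref{T1}, the same bound holds for $|\nabla v_n-\nabla A_z|$. Together with \eqref{Az}, this shows that the integral in (i) is at most $C\sum_zo_z^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{CCS} F.~Cagnetti, A.~Chambolle, L.~Scardia, Korn and Poincar\'e--Korn inequalities for functions with a small jump set, \emph{Math. Ann.} 383 (2022), 1179--1216.

\bibitem{CCF} A.~Chambolle, S.~Conti, G.~Francfort, Korn--Poincar\'e inequalities for functions with a small jump set, \emph{Indiana Univ. Math. J.} 65 (2016), 1373--1399.

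\bibitem{CC1} A.~Chambolle, V.~Crismale, A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies, \emph{Arch. Ration. Mech. Anal.} 232 (2019), 1329--1378.

\bibitem{CC2} A.~Chambolle, V.~Crismale, Compactness and lower semicontinuity in $GSBD$, \emph{J. Eur. Math. Soc.} 23 (2021), 701--719.

\bibitem{CFSe} V.~Crismale, M.~Friedrich, J.~Seutter, Adaptive finite element approximation for quasi-static crack growth, arXiv:2503.18664.

\bibitem{CFSo} V.~Crismale, M.~Friedrich, F.~Solombrino, Integral representation for energies in linear elasticity with surface discontinuities, arXiv:2005.06866.

\bibitem{DM} G.~Dal Maso, Generalised functions of bounded deformation, \emph{J. Eur. Math. Soc.} 15 (2013), 1943--1997.

\bibitem{DFT} G.~Dal Maso, G.~Francfort, R.~Toader, Quasistatic crack growth in nonlinear elasticity, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 165--225.

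\bibitem{DT} G.~Dal Maso, R.~Toader, A model for the quasi-static growth of brittle fractures: existence and approximation results, \emph{Arch. Ration. Mech. Anal.} 162 (2002), 101--135.

\bibitem{DF} B.~D.~Duong, M.~Friedrich, Eigenfracture approximation of quasi-static crack growth in brittle materials, arXiv:2602.11915.

\bibitem{DF2} B.~D.~Duong, M.~Friedrich, Ambrosio--Tortorelli approximation of quasi-static crack evolution in planar linearized elasticity, arXiv:2612.22479.

\bibitem{FL} G.~Francfort, C.~Larsen, Existence and convergence for quasi-static evolution in brittle fracture, \emph{Comm. Pure Appl. Math.} 56 (2003), 1465--1500.

\bibitem{FM} G.~Francfort, J.-J.~Marigo, Revisiting brittle fracture as an energy minimization problem, \emph{J. Mech. Phys. Solids} 46 (1998), 1319--1342.

\bibitem{Fr} M.~Friedrich, A piecewise Korn inequality in $SBD$ and applications to embedding and density results, \emph{SIAM J. Math. Anal.} 50 (2018), 3842--3918.

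\bibitem{FS} M.~Friedrich, F.~Solombrino, Quasistatic crack growth in 2d-linearized elasticity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 27--64.

\bibitem{FSS} M.~Friedrich, P.~Steinke, K.~Stinson, Linearization of quasistatic fracture evolution in brittle materials, arXiv:2411.13446.

\bibitem{Gi} A.~Giacomini, Ambrosio--Tortorelli approximation of quasi-static evolution of brittle fractures, \emph{Calc. Var. Partial Differential Equations} 22 (2005), 129--172.

\bibitem{GP} A.~Giacomini, M.~Ponsiglione, A $\Gamma$-convergence approach to stability of unilateral minimality properties in fracture mechanics and applications, \emph{Arch. Ration. Mech. Anal.} 180 (2006), 399--447.

\bibitem{Kn} M.~Kneser, \"Uber den Rand von Parallelk\"orpern, \emph{Math. Nachr.} 5 (1951), 241--251.

\bibitem{LN} L.~Lussardi, M.~Negri, Convergence of nonlocal finite element energies for fracture mechanics, \emph{Numer. Funct. Anal. Optim.} 28 (2007), 83--109.

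\bibitem{Ne} M.~Negri, The anisotropy introduced by the mesh in the finite element approximation of the Mumford--Shah functional, \emph{Numer. Funct. Anal. Optim.} 20 (1999), 957--982.

\bibitem{PO} A.~Pandolfi, M.~Ortiz, An eigenerosion approach to brittle fracture, \emph{Internat. J. Numer. Methods Engrg.} 92 (2012), 694--714.

\bibitem{SFO} B.~Schmidt, F.~Fraternali, M.~Ortiz, Eigenfracture: an eigendeformation approach to variational fracture, \emph{Multiscale Model. Simul.} 7 (2009), 1237--1266.

\end{thebibliography}

\end{document}
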